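# Optimal bounds in parametric LTL games in doubly exponential time, by determinizing deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that optimal time bounds in Prompt-LTL and unipolar parametric LTL games can be computed exactly in doubly exponential time. The best previous algorithm was triply exponential, and the gap had been open since 2013. Within the same time we compute the whole set of winning valuations, including its Pareto frontier. The result extends to parametric linear dynamic logic and to games with costs.

The main tool is a determinization theorem. A formula whose timing constraints are all deadlines is recognized by a deterministic automaton with a bounded number of timers, and this automaton does not depend on the lengths of the deadlines. The theorem also holds in dense time, where it yields exact deterministic timed automata for a fragment of metric temporal logic with unrestricted nesting.

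## 1. Introduction

### The problem

Formulas of parametric LTL (PLTL) [1] are built from literals using $\wedge,\vee,\mathbf X,\mathbf U,\mathbf R,\mathbf F_{\le x}$ and $\mathbf G_{\le y}$. Under a valuation $\alpha:\mathrm{Var}\to\mathbb N$, the formula $\mathbf F_{\le x}\psi$ holds at position $i$ if $\psi$ holds somewhere in $[i,i+\alpha(x)]$. The operator $\mathbf G_{\le y}$ is dual. The size $|\varphi|$ is the number of distinct subformulas.

The fragment $\mathrm{PLTL}_{\mathbf F}$ omits $\mathbf G_{\le y}$, and $\mathrm{PLTL}_{\mathbf G}$ omits $\mathbf F_{\le x}$. Formulas of either fragment are *unipolar*. Prompt-LTL [2] is $\mathrm{PLTL}_{\mathbf F}$ with one variable.

A game $(\mathcal A,\varphi)$ is played on a finite labelled graph $\mathcal A$, with an initial vertex, whose vertices are divided between Players 0 and 1. Let $\mathrm{Win}$ be the set of valuations for which Player 0 can force the trace of the play to satisfy $\varphi$. There are four standard optimization problems over $\alpha\in\mathrm{Win}$:

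- for $\mathrm{PLTL}_{\mathbf F}$, minimize $\min_x\alpha(x)$ or $\max_x\alpha(x)$;
- for $\mathrm{PLTL}_{\mathbf G}$, maximize either quantity.

### Previous results

Deciding whether $\mathrm{Win}$ is empty is 2EXPTIME-complete [2,3], as is solving LTL games [14]. Zimmermann [3] stated that the optimization problems can also be solved in doubly exponential time. As he later noted, that proof contains an error. The journal version [4] gives a **triply exponential** algorithm and shows that optimal bounds can be doubly exponential. The algorithm builds the bound $k$ into a nondeterministic automaton and then determinizes it, at a cost exponential in $k$.

Tentrup, Weinert and Zimmermann [5] obtained a factor-two approximation in doubly exponential time and left the exact problem open, even for Prompt-LTL. The same gap is recorded for parametric linear dynamic logic (PLDL) [6] and for the versions of both logics with costs [7].

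In dense time, metric temporal logic (MTL) has been translated to deterministic timed automata under bounded-variability assumptions [8]. Fragments have also been translated approximately [9]. Real-time synthesis is undecidable even for small fragments that mix upper and lower time bounds [10].

### New results

**Theorem 1 (games).** Let $(\mathcal A,\varphi)$ be a unipolar PLTL game and let $n=|\varphi|$. In time $(2|\mathcal A|)^{2^{O(n^5)}}$ one can compute:

- a number $K$ such that $\alpha\in\mathrm{Win}\iff\min(\alpha,K)\in\mathrm{Win}$ for all $\alpha$, where the minimum is coordinatewise;
- the set $\mathrm{Win}\cap[0,K]^{\mathrm{Var}}$, with a finite-state winning strategy for each of its elements.

In particular, all four optimization problems are solvable in doubly exponential time, and their threshold versions are 2EXPTIME-complete. For a fixed formula the time is polynomial in the arena.

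The same holds for realizability and for unipolar PLDL. It also holds when parameters bound accumulated edge costs, with $|\mathcal A|$ replaced by $|\mathcal A|c_{\max}$, where $c_{\max}\ge1$ bounds the costs.

**Theorem 2 (determinization).** Every $\mathrm{PLTL}_{\mathbf F}$ formula of size $n$ is recognized, for all valuations at once, by one deterministic parity automaton with $2^{O(n^3)}$ timers, $2^{2^{O(n^4)}}$ control states and $2^{O(n)}$ priorities. For a valuation bounded by $k$, this gives an ordinary deterministic parity automaton with
$$2^{2^{O(n^4)}}\,(k+1)^{2^{O(n^3)}}$$
states.

Thus the dependence on $k$ drops from exponential to polynomial. Section 8 shows that the degree must be exponential in $n$, and that no polynomial bound holds when the two polarities are mixed.

Let *deadline MTL* consist of the formulas built from literals using $\wedge,\vee,\mathbf X,\mathbf U,\mathbf R$ and the timed operators $\mathbf U_{\le c},\mathbf U_{<c},\mathbf R_{>c},\mathbf R_{\ge c}$. We use the pointwise semantics on time-divergent timed words.

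**Theorem 3 (dense time).** Every deadline MTL formula of size $n$ is equivalent to a deterministic timed parity automaton with $2^{O(n^3)}$ clocks. No variability assumption is needed. The timed synthesis problem defined in Section 7.2 is 2EXPTIME-complete for this logic, with constants written in binary.

**Outline.** After a finite prefix has been read, what remains to be checked is a Boolean function of the pending obligations. There may be arbitrarily many of these. Section 3, the core of the paper, shows that the function depends on only $2^{O(n^3)}$ of them. Section 4 maintains the function with timers, and Section 5 handles acceptance on infinite words. Sections 6 and 7 give the applications.

### Standard facts

We write $[P]\in\{0,1\}$ for the truth value of $P$ and order vectors coordinatewise. A parity condition accepts if the least priority seen infinitely often is even.

**(S1)** A weak alternating automaton with $s$ states can be converted to a deterministic parity automaton with $2^{2^{O(s)}}$ states and $2^{O(s)}$ priorities. The time is polynomial in that size and in the alphabet size [11,12].

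We use the equational description of weak alternating automata. The states form ordered layers. The letter at position $t$ gives a monotone map $\Phi_t$ on truth vectors, in which each layer depends only on itself and on lower layers. The equations $z_t=\Phi_t(z_{t+1})$ are solved layer by layer, taking the least solution in rejecting layers and the greatest in accepting layers.

**(S2)** Parity games with $N$ vertices and $p$ priorities are positionally determined, and winning strategies can be computed in time $N^{O(p)}$. A deterministic Rabin automaton with $p$ pairs can be converted to a deterministic parity automaton with $O(p)$ priorities and $2^{O(p\log p)}$ times as many states. See [13].

## 2. Schedules and layered automata

Fix a finite nonempty set $\mathrm{Var}$. A *schedule* $h$ consists of nondecreasing functions
$$h_x:\mathbb N\to\mathbb N\cup\{\infty\},\qquad h_x(i)\ge i\qquad(x\in\mathrm{Var}).$$
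The value $h_x(i)$ is the deadline of an obligation of type $x$ started at position $i$. The schedule is *finite* if it never takes the value $\infty$. A valuation gives the schedule $h_x(i)=i+\alpha(x)$. We add a dummy start $\bot<0$ with $h_x(\bot)=-\infty$, which represents an expired deadline.

A *layered automaton* $\mathcal B$ has $n$ states, partitioned into nonempty layers $Q=Q_1\sqcup\dots\sqcup Q_L$, and an initial state $q_0$. Each layer $\lambda$ has a type, $\mu$ or $\nu$, and a variable, whose deadline function we write $h_\lambda$. We assume $|\mathrm{Var}|\le n$. For each letter $a$ and layer $\lambda$ there is a **monotone** map
$$\delta_{a,\lambda}:\{0,1\}\times\{0,1\}^{Q_{<\lambda}}\times\{0,1\}^{Q_\lambda}\to\{0,1\}^{Q_\lambda}.$$

Given an infinite word $w$ and a schedule $h$, we define vectors $Y_\lambda(i,j)$ for $i\in\{\bot\}\cup\mathbb N$ and $j\in\mathbb N$ by
$$
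\begin{aligned}
Y_\lambda(i,j)&=\delta_{w_j,\lambda}\bigl([j\le h_\lambda(i)],\ X_{<\lambda}(j),\ Y_\lambda(i,j+1)\bigr),\\
X_\lambda(j)&=Y_\lambda(j,j).
\end{aligned}\tag{1}
$$
Layer by layer, $Y_\lambda(i,\cdot)$ is the least solution if the type is $\mu$, and the greatest if it is $\nu$. It gives the truth values of the states of layer $\lambda$ when the layer's clock was started at $i$. Allowing $j<i$ is a notational convenience. The automaton *accepts* $(w,h)$ if $X(0)_{q_0}=1$.

These are essentially one-clock alternating timed automata [15] with only upper-bound tests and no reset on a cycle. They have two basic properties.

- **(M)** Postponing deadlines can only increase the vectors $Y_\lambda(i,j)$. This holds because extremal solutions are monotone in their parameters.
- **(E)** If $j>h_\lambda(i)$, then $Y_\lambda(i,j)=Y_\lambda(\bot,j)$. Indeed, the two systems of equations coincide from $j$ on, and a solution on a tail extends uniquely and monotonically backwards.

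### Translating formulas

For $\mathrm{PLTL}_{\mathbf F}$, use one layer per subformula. Write $\mathit{ok}$ for the first argument of $\delta$, and $q'$ for the value of state $q$ at the next position. Literals and Boolean connectives are immediate. The other cases are as follows.

| Subformula | Equation | Type |
|---|---|---|
| $\mathbf X\psi$ | $q=p',\quad p=\psi$ | either |
| $\psi\,\mathbf U\,\chi$ | $q=\chi\vee(\psi\wedge q')$ | $\mu$ |
| $\psi\,\mathbf R\,\chi$ | $q=\chi\wedge(\psi\vee q')$ | $\nu$ |
| $\mathbf F_{\le x}\psi$ | $q=\mathit{ok}\wedge(\psi\vee q')$ | $\mu$ |

A layer that ignores $\mathit{ok}$ is given an arbitrary variable.

PLDL [6] has modalities $\langle r\rangle$ and $[r]$, and bounded versions of both, where $r$ is a regular expression with tests. The tests of a box count as negated positions. Call a formula *positive* if bounded diamonds occur only positively and bounded boxes only negatively. Call it *unipolar* if it or its negation is positive.

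To translate a positive formula, push negations inwards. The layer for $\langle r\rangle_{\le x}\psi$ has type $\mu$ and consists of the states of a linear-size $\varepsilon$-automaton for $r$. A state is true if $\mathit{ok}$ holds and some $\varepsilon$-path from it, all of whose tests hold, does one of the following:

- it ends in a final state, and $\psi$ holds;
- it continues on the current letter to a state that is true at the next position.

Unbounded diamonds omit $\mathit{ok}$. Unbounded boxes use the dual equations, the negated tests and type $\nu$.

For both logics $n=O(|\varphi|)$, and the alphabet has size $2^{O(|\varphi|)}$.

### Timer automata

A *timer automaton* has finitely many control states and finitely many timers. Each timer has a type $x\in\mathrm{Var}$. It is *running* at position $j$ if its most recent start before $j$ was at a position $i$ with $j\le h_x(i)$. A timer that was never started is not running.

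At position $j$ the automaton reads $w_j$ and the set of running timers. It then deterministically updates its control state and starts or restarts some timers. Acceptance is a parity condition on control states.

We prove the following general form of Theorem 2.

**Theorem 4.** For every layered automaton $\mathcal B$ with $n$ states there is a timer automaton $\mathcal D$ that accepts $(w,h)$ if and only if $h$ is finite and $\mathcal B$ accepts $(w,h)$. It has $2^{O(n^3)}$ timers, $2^{2^{O(n^4)}}$ control states and $2^{O(n)}$ priorities. It can be built in time polynomial in $2^{2^{O(n^4)}}$ and the alphabet size.

## 3. Few pending deadlines matter

Fix $\mathcal B$, $w$, an arbitrary schedule $h$, and a prefix length $T\ge1$. The *starts* are $\bot,0,\dots,T-1$. A start $i$ is *dead* for layer $\lambda$ if $h_\lambda(i)<T-1$. The dead starts form an initial segment containing $\bot$.

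A *boundary* $v$ consists of maps $v_\lambda$ from starts to $\{0,1\}^{Q_\lambda}$, each nondecreasing and constant on the starts that are dead for $\lambda$. A boundary is a hypothesis about the future. It need not come from an actual continuation of the word.

Define $Y^v$ and $X^v$ by setting $Y^v_\lambda(i,T)=v_\lambda(i)$ and applying (1) backwards for $j<T$. Backward induction shows that
$$Y^v_\lambda(i,j)\text{ is nondecreasing in }i.\tag{2}$$
The *residual* is the function $f_T(v)=X^v(0)_{q_0}$. Put
$$m=2^{6n}+n+1,\qquad M=m^{4n+1},\qquad \rho=(nM+1)^n=2^{O(n^3)}.$$

**Theorem 5.** There is a set of at most $\rho$ starts such that $f_T(v)$ depends only on the values of $v$ at those starts.

The bound does not depend on $T$ or $h$. Deadlines of different layers may have unrelated lengths, and we handle all these scales at once with a weight function.

### 3.1 Weights

A *window* is a nonempty integer interval $J=[l,r)\subseteq[0,T)$. Layer $\lambda$ is *long* on $J$ if $h_\lambda(l)\ge r-1$, and *short* otherwise.

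If $\lambda$ is long on $J$, every start in $J$ has $\mathit{ok}=1$ at all positions before $r$. Hence, for $i,i'\in J$,
$$Y^v_\lambda(i,r)=Y^v_\lambda(i',r)\ \Longrightarrow\ Y^v_\lambda(i,j)=Y^v_\lambda(i',j)\quad\text{for all }j\le r.\tag{3}$$

A *$\lambda$-jump* of $v$ in $J$ is an index $i$ with $l<i<r$ and $Y^v_\lambda(i-1,r)\ne Y^v_\lambda(i,r)$. By (2) there are at most $|Q_\lambda|$ of them. Define
$$
\pi_\lambda(v,J)=\begin{cases}\text{the number of $\lambda$-jumps of $v$ in $J$}&\text{if $\lambda$ is long on $J$},\\ |Q_\lambda|+1&\text{if $\lambda$ is short on $J$},\end{cases}
$$
and $\pi(v,J)=\sum_\lambda\pi_\lambda(v,J)$. Then $0\le\pi(v,J)\le2n$.

Let $J'\subseteq J$ be a window. A layer that is long on $J$ is long on $J'$, and by (3) each of its jumps in $J'$ is a jump in $J$. So $\pi_\lambda(v,J')\le\pi_\lambda(v,J)$ for every layer.

Say that $J'$ *captures* $v$ in $J$ if $\pi(v,J')=\pi(v,J)$. Equality then holds in each layer, which has two consequences:

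- every layer that is short on $J$ is short on $J'$;
- for every layer that is long on $J$, all its jumps in $J$ lie in $J'$.

### 3.2 A boundary captured earlier dominates one captured later

**Lemma 6.** Let $J=[l,r)$ be partitioned into consecutive windows $J_1,\dots,J_m$. Suppose that every layer short on $J$ is short on every $J_a$. For $0\le\lambda\le L$, define $r_\lambda$ by $[l,r_\lambda)=J_1\cup\dots\cup J_{m-\lambda}$.

One can assign to each boundary one of at most $4^n$ *signatures* so that the following holds. If $a<b$, $J_a$ captures $u$ in $J$, $J_b$ captures $v$ in $J$, and $u,v$ have the same signature, then
$$X^u(i)\ge X^v(i)\qquad\text{for all }i\in[l,r_L).$$

*Proof.* The signature of $v$ records, for each layer $\lambda$:

- the vectors $Y^v_\lambda(l,r_{\lambda-1})$ and $Y^v_\lambda(r-1,r_{\lambda-1})$, if $\lambda$ is long on $J$;
- the vector $Y^v_\lambda(\bot,r_{\lambda-1})$, if $\lambda$ is short on $J$.

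This takes at most $2n$ bits.

We show by induction on $\lambda$ that $X^u_\lambda(i)\ge X^v_\lambda(i)$ for $i\in[l,r_\lambda)$. Fix such an $i$ and put $s=r_{\lambda-1}$. By induction, the inequality holds for all lower layers on $[l,s)$. By (1) and monotonicity, it therefore suffices to prove
$$Y^u_\lambda(i,s)\ge Y^v_\lambda(i,s).\tag{4}$$

*Suppose $\lambda$ is short on $J$.* Then it is short on $J_{m-\lambda+1}=[r_\lambda,s)$, so
$$h_\lambda(i)\le h_\lambda(r_\lambda)<s-1\le T-1.$$
Thus $i$ is dead and has $\mathit{ok}=0$ from $s$ on. For both boundaries this gives $Y_\lambda(i,s)=Y_\lambda(\bot,s)$. The signatures agree, so (4) holds with equality.

*Suppose $\lambda$ is long on $J$.* If $i$ lies to the right of $J_a$, then $u$ has no $\lambda$-jump after $i$. By (3), equality of signatures and (2),
$$Y^u_\lambda(i,s)=Y^u_\lambda(r-1,s)=Y^v_\lambda(r-1,s)\ge Y^v_\lambda(i,s).$$
Otherwise $i$ lies to the left of $J_b$, so $v$ has no $\lambda$-jump at or before $i$. In the same way,
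$$Y^v_\lambda(i,s)=Y^v_\lambda(l,s)=Y^u_\lambda(l,s)\le Y^u_\lambda(i,s).\qquad\blacksquare$$

### 3.3 Each truth value depends on few lower ones

**Lemma 7.** Fix a layer $\lambda$, a state $q\in Q_\lambda$ and a position $i\in[0,T)$. There is a set $C\subseteq[i,T)$ with $|C|<M$ such that, as $v$ ranges over all boundaries, $X^v(i)_q$ is determined by $v_\lambda(i)$ and the vectors $X^v_{<\lambda}(c)$ for $c\in C$.

*Proof.* Call a pair $(u,v)$ of boundaries *separated* if
$$u_\lambda(i)=v_\lambda(i),\qquad X^u(i)_q=1,\qquad X^v(i)_q=0.$$
For such a pair and $c\in[i,T]$, define a hybrid computation $H^c$ on $[i,T]$ by $H^c(T)=u_\lambda(i)$ and
$$
H^c(j)=\delta_{w_j,\lambda}\bigl([j\le h_\lambda(i)],\ \xi_j,\ H^c(j+1)\bigr),\qquad
\xi_j=\begin{cases}X^v_{<\lambda}(j)&j<c,\\X^u_{<\lambda}(j)&j\ge c.\end{cases}
$$
Then $H^i(i)_q=1$ and $H^T(i)_q=0$. The *switch* of the pair is the least $c\ge i$ with $H^{c+1}(i)_q=0$. At the switch $H^c$ and $H^{c+1}$ differ, so $X^u_{<\lambda}(c)\ne X^v_{<\lambda}(c)$.

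Let $C$ be the set of switches of all separated pairs. Every separated pair differs at a position of $C$, so $C$ has the required determining property. It remains to bound $|C|$.

For each $c\in C$, fix a separated pair $(u_c,v_c)$ with switch $c$, and put
$$\Pi(c,J)=\pi(u_c,J)+\pi(v_c,J)\le4n.$$

**Claim.** For every $p\ge0$, each window $J\subseteq[i,T)$ contains fewer than $m^p$ switches $c$ with $\Pi(c,J)<p$.

Taking $p=4n+1$ and $J=[i,T)$ then gives $|C|<M$.

We prove the claim by induction. The case $p=0$ is trivial. Assume it holds for $p$, and suppose that $J=[l,r)$ contains at least $m^{p+1}$ switches with $\Pi(c,J)\le p$. Partition $J$ into consecutive windows $J_1,\dots,J_m$, each containing at least $m^p$ of these switches.

By the induction hypothesis, each $J_a$ contains one of them, say $c_a$, with $\Pi(c_a,J_a)\ge p$. Weights do not increase on passing to subwindows, so $J_a$ captures both $u_{c_a}$ and $v_{c_a}$ in $J$. In particular, the partition satisfies the hypothesis of Lemma 6.

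Write $H_a^c$ for the hybrids of the pair belonging to $c_a$. Give each index $a\le m-L$ a colour consisting of:

1. the signatures of $u_{c_a}$ and $v_{c_a}$;
2. the vector $Y^{u_{c_a}}_\lambda(i,r_L)$;
3. the vector $H_a^{c_a+1}(l)$.

There are at most $2^{6n}<m-L$ colours. So two indices $a<b\le m-L$ have the same colour.

Put $c=c_a+1$, so that $c\le c_b<r_L$, and compare $H_a^c$ with $H_b^c$. They agree at $r_L$ by item 2. Apply Lemma 6 to $u_{c_a},u_{c_b}$ and again to $v_{c_a},v_{c_b}$. It shows that on $[l,r_L)$ the inputs $\xi_j$ of $H_a^c$ are at least those of $H_b^c$. Monotonicity and item 3 now give
$$H_b^{c_a+1}(l)\ \le\ H_a^{c_a+1}(l)\ =\ H_b^{c_b+1}(l).$$
On $[i,l)$, the hybrids $H_b^{c_a+1}$ and $H_b^{c_b+1}$ apply the same monotone maps. Therefore
$$H_b^{c_a+1}(i)_q\le H_b^{c_b+1}(i)_q=0.$$
Since $c_a<c_b$, this contradicts the minimality of the switch $c_b$. ∎

*Proof of Theorem 5.* We show by induction on $\lambda$ that, for each $i$, the vector $X^v_{\le\lambda}(i)$ depends on the values of $v$ at no more than $\rho_\lambda=(nM+1)^\lambda$ starts. This is trivial for $\lambda=0$.

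Apply Lemma 7 to each state of $Q_\lambda$. The vector $X^v_{\le\lambda}(i)$ is then determined by $v_\lambda(i)$, by $X^v_{<\lambda}(i)$, and by $X^v_{<\lambda}$ at no more than $n(M-1)$ further positions. So it depends on at most $1+nM\rho_{\lambda-1}\le\rho_\lambda$ starts. Finally, $\rho_L\le\rho$. ∎

## 4. Maintaining the residual with timers

Call $D\subseteq[0,T)$ a *support* if $f_T(v)$ depends only on the restriction of $v$ to $D\cup\{\bot\}$.

**Lemma 8.** There is a least support under inclusion, and it has at most $\rho$ elements.

*Proof.* Call $i\in[0,T)$ *essential* if some two boundaries that differ only in a single bit $v(i)_q$ have different values under $f_T$. Every support contains every essential start.

Conversely, let $u$ and $v$ agree at $\bot$ and at all essential starts. In each layer they then agree at all dead starts. For each state $q$, the maps $i\mapsto u(i)_q$ and $i\mapsto v(i)_q$ are threshold functions. Transform $u$ into $v$ by moving the thresholds one step at a time. Every intermediate family is a boundary, and every step changes one bit at an inessential start. Hence $f_T(u)=f_T(v)$.

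So the essential starts form the least support. Theorem 5 bounds its size. ∎

The restrictions of boundaries to $D\cup\{\bot\}$ are exactly the families on that set that are nondecreasing and constant on dead starts. To extend such a family, give each start the value at the last element of $D\cup\{\bot\}$ not exceeding it.

The *table* of $f_T$ on a support $D$ lists its value on each such restriction. To index the table we need only the order of $D$ and which of its elements are dead for which layers. If $|D|\le\rho$, the table has at most $(\rho+2)^n=2^{O(n^4)}$ entries.

**Lemma 9 (monitor).** There is a timer automaton, without acceptance condition, whose control state after $T\ge1$ letters contains the table of $f_T$ on its least support. It has at most $n(\rho+1)$ timers and $2^{2^{O(n^4)}}$ control states, regardless of the alphabet. In particular, if $f_T$ is constant, the control state determines that constant.

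*Proof.* The update is a form of formula progression, as used in runtime monitoring [16].

Use $\rho+1$ slots, each with one timer per variable. Each element $i$ of the least support $D$ occupies a slot whose timers were started at $i$. The control state stores the ordered list of occupied slots, their dead status for each layer, and the table. The table of $f_1$ is computed directly from $w_0$.

On reading position $T\ge1$, start the timers of a free slot. For a boundary $v'$ at $T+1$, put
$$v_\lambda(i)=Y_\lambda^{v'}(i,T)=\delta_{w_T,\lambda}\bigl([T\le h_\lambda(i)],\,X^{v'}_{<\lambda}(T),\,v'_\lambda(i)\bigr)$$
for all starts $i<T$. This is a boundary at $T$, and $f_{T+1}(v')=f_T(v)$.

The vector $X^{v'}(T)$ is determined by $w_T$ and $v'(T)$. For $i\in D$, the bit $[T\le h_\lambda(i)]$ is read from a timer, and it is $0$ exactly when $i$ is dead at $T+1$. So $D\cup\{T\}$ is a support of $f_{T+1}$, and the control can compute the table on it.

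By Lemma 8, the least support of $f_{T+1}$ is a subset of $D\cup\{T\}$ with at most $\rho$ elements. The control finds it by testing all subsets against the table, and frees the other slots. ∎

## 5. Infinite words: proof of Theorems 4 and 2

We use monitors to translate $(w,h)$ into a word of block summaries. On that word, acceptance is decided by an ordinary weak alternating automaton with $n+1$ states.

### Blocks

Put $b_0=0$ and $b_{t+1}=1+\max_x h_x(b_t)$. With one timer per variable, an automaton recognizes each $b_t$ as it reads that position. Indeed, $b_{t+1}$ is the first position after $b_t$ at which none of the timers started at $b_t$ is running. All $b_t$ are finite exactly when $h$ is finite. Assume this for now.

We sample lower layers at later positions. Define
$$e(t,\lambda)=b_{t+L-\lambda},\qquad z_{t,\lambda}=Y_\lambda(\bot,e(t,\lambda)),\qquad z_t=(z_{t,\lambda})_\lambda\in\{0,1\}^Q.$$

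For $\beta\in\{0,1\}^Q$, the *$(t,\beta)$-truncation* of (1) is obtained as follows: for each $\lambda$, replace the transition map of layer $\lambda$ at position $e(t+1,\lambda)$ by the constant $\beta_\lambda$. Write $\tilde Y,\tilde X$ for its values.

Lower layers are cut later. Hence all values $\tilde Y_\lambda(i,j)$ with $j\le e(t+1,\lambda)$ are determined by a finite backward recursion, which uses no position beyond $b_{t+L}$. Define
$$
\begin{aligned}
\Phi_t(\beta)_\lambda&=\tilde Y_\lambda(\bot,e(t,\lambda))&&\text{in the $(t,\beta)$-truncation},\\
\Psi(\beta)&=\tilde X(0)_{q_0}&&\text{in the $(0,\beta)$-truncation}.
\end{aligned}
$$
These maps are monotone, and $\Phi_t(\beta)_\lambda$ depends only on $\beta_{\le\lambda}$.

**Lemma 10.** We have $X(0)_{q_0}=\Psi(z_1)$. Moreover, $(z_t)_{t\ge1}$ is the solution of $z_t=\Phi_t(z_{t+1})$ obtained layer by layer, least in $\mu$-layers and greatest in $\nu$-layers.

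*Proof.* We first prove the following by induction on $\lambda$.

$(*)$ If $\beta$ agrees with $z_{t+1}$ on layers $\le\lambda$, then the $(t,\beta)$-truncation satisfies $\tilde X_\lambda(i)=X_\lambda(i)$ for all $i\le e(t,\lambda)$.

Let $s=e(t+1,\lambda)$. For $\kappa<\lambda$ we have $s\le e(t,\kappa)$, so by induction all lower-layer inputs before $s$ are correct. Also $h_\lambda(i)\le h_\lambda(e(t,\lambda))<s$. By (E),
$$Y_\lambda(i,s)=Y_\lambda(\bot,s)=\beta_\lambda.$$
So the true and truncated recursions agree from $s$ down to $i$. This proves $(*)$.

Taking $t=0$ and $i=0$ gives the first assertion.

Now suppose that $\beta$ agrees with $z_{t+1}$ below layer $\lambda$, with $\beta_\lambda$ arbitrary. By $(*)$, $\Phi_t(\beta)_\lambda$ is the result of running the true recursion for $Y_\lambda(\bot,\cdot)$ backwards, from the value $\beta_\lambda$ at $e(t+1,\lambda)$ down to $e(t,\lambda)$.

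Consequently, sampling at the positions $e(t,\lambda)$ maps the solutions of (1) for layer $\lambda$ and start $\bot$ bijectively onto the solutions of the layer-$\lambda$ equations of $z_t=\Phi_t(z_{t+1})$. The inverse fills in the other positions by backward recursion. Both directions are monotone, so least and greatest solutions correspond. ∎

By Lemma 10, a weak alternating automaton with $n+1$ states, independent of $w$ and $h$, accepts the word
$$\Psi\,\Phi_1\,\Phi_2\cdots$$
exactly when $\mathcal B$ accepts $(w,h)$. Its alphabet consists of the possible maps and has size $2^{2^{O(n)}}$. Let $\mathcal P$ be the deterministic parity automaton given by (S1).

### Computing the summaries

To compute $\Phi_t(\beta)_q$ for $q\in Q_\lambda$, launch a monitor at position $e(t,\lambda)$ with initial state $q$. Feed it the transition maps of the $(t,\beta)$-truncation, with the $\mathit{ok}$ input of layer $\lambda$ fixed to $0$. These maps are monotone, so Lemma 9 applies over an enlarged alphabet. They can be supplied online by counting at most $L$ block boundaries.

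After position $b_{t+L}$ has been read, the monitor's residual is the constant $\Phi_t(\beta)_q$. The values $\Psi(\beta)$ are computed in the same way, without fixing $\mathit{ok}$, by monitors launched at $0$. These finish at $b_L$.

Each monitor lives for at most $L$ blocks, so $2^{O(n)}$ reusable monitors suffice.

The automaton $\mathcal D$ consists of these monitors, the block timers and $\mathcal P$. Whenever a summary is completed, $\mathcal D$ feeds it to $\mathcal P$ and takes the resulting priority. At all other positions it takes an odd *idle priority*, larger than all priorities of $\mathcal P$.

If $h$ is finite, $\mathcal D$ accepts exactly when $\mathcal B$ does. Otherwise it is eventually always idle, and it rejects. The size and time bounds follow from Lemma 9 and (S1). This proves Theorem 4.

Under a valuation bounded by $k$, a timer is a counter with $k+1$ values. This proves Theorem 2. ∎

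## 6. Games: proof of Theorem 1

Let $\varphi$ be a $\mathrm{PLTL}_{\mathbf F}$ formula or a positive PLDL formula, and let $\mathcal D$ be its timer automaton. Choose $E=2^{O(n^4)}$ such that, for all $k\ge0$,
$$4\cdot(\text{number of control states})\cdot(k+3)^{\text{number of timers}}\le(k+2)^E.$$

For a valuation bounded by $k$, the product of $\mathcal A$ with $\mathcal D$ is a parity game. By (S2), membership in $\mathrm{Win}$ can be decided, and a finite-state strategy for the winner computed, in time
$$\bigl(|\mathcal A|(k+2)^E\bigr)^{2^{O(n)}}.\tag{5}$$

We next bound all minimal winning valuations. The argument combines Theorem 4 with the alternating-colour idea of Kupferman, Piterman and Vardi [2].

**Lemma 11.** Let $\alpha\in\mathrm{Win}$, let $S\subsetneq\mathrm{Var}$, and suppose $\alpha\le k$ on $S$. Put $N=|\mathcal A|(k+2)^E$. Then the valuation equal to $\alpha$ on $S$ and to $2N+1$ elsewhere is winning.

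*Proof.* Consider an auxiliary game in which Player 0 also decides, at every position, whether to *tick*. A play determines a schedule:

- for $x\in S$, let $h_x(i)=i+\alpha(x)$;
- for $x\notin S$, let $h_x(i)$ be the last position before the second tick after $i$, or $\infty$ if there is no such tick.

Player 0 wins if $\mathcal D$ accepts. A timer of type $x\notin S$ only has to count up to two ticks. So this is a parity game with at most $N$ vertices.

Player 0 wins it. She follows a winning strategy for $\alpha$ and ticks every $1+\max_x\alpha(x)$ positions. The resulting schedule is finite and its deadlines are no earlier than those of $\alpha$, so (M) applies.

Now take a positional winning strategy. No play consistent with it has a tick-free stretch of more than $N$ positions. Otherwise two rounds of the stretch begin at the same vertex of the parity game. Repeating the segment between them forever gives a consistent play with an infinite deadline, which $\mathcal D$ rejects.

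Hence $h_x(i)\le i+2N+1$ for $x\notin S$ on all consistent plays. By (M), this strategy, with the ticks kept in memory, wins the original game for the stated valuation. ∎

Let $\alpha$ be a coordinatewise minimal element of $\mathrm{Win}$. List its values as $k_1\le\dots\le k_d$, and put $k_0=0$. For $s<d$, apply Lemma 11 with $S$ the first $s$ variables and $k=k_s$. If $k_{s+1}>2N+1$, the lemma gives a strictly smaller winning valuation. Therefore
$$k_{s+1}+2\le5|\mathcal A|\,(k_s+2)^E.$$
By induction, $k_s+2\le(5|\mathcal A|)^{(E+1)^s}$. So every minimal winning valuation is bounded by
$$K=(5|\mathcal A|)^{(E+1)^d}=(2|\mathcal A|)^{2^{O(n^5)}}.$$

The set $\mathrm{Win}$ is upward closed, and each of its elements lies above a minimal one. Hence
$$\alpha\in\mathrm{Win}\iff\min(\alpha,K)\in\mathrm{Win}.\tag{6}$$
We test all $(K+1)^d$ valuations in $[0,K]^{\mathrm{Var}}$. By (5), this takes time $(2|\mathcal A|)^{2^{O(n^5)}}$. It yields the Pareto frontier and solves both minimization problems.

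For the opposite polarity, negate the formula and swap the players. By determinacy this complements $\mathrm{Win}$, so (6) still holds, and the same parity games supply the strategies. For either maximization problem, compute the optimum over $\mathrm{Win}\cap[0,K]^{\mathrm{Var}}$. By (6), it is the true optimum if it is less than $K$. If it equals $K$, the objective is unbounded.

In realizability, the players choose input and output propositions in each round instead of moving in an arena. The same product constructions apply, with a factor $2^{O(n)}$ in place of $|\mathcal A|$.

Finally, the threshold problems are 2EXPTIME-hard. Given an LTL game or realizability instance [14], conjoin its formula with $\mathbf F_{\le x}\mathit{true}$ or $\mathbf G_{\le y}\mathit{true}$.

This proves Theorem 1 except for costs, which we treat next.

## 7. Costs and dense time

### 7.1 Costs

As in [7], give each edge a cost in $\{0,\dots,c_{\max}\}$. A valuation and a play determine the schedule
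$$h_x(i)=\sup\{j\ge i:\text{the cost from position $i$ to position $j$ is at most }\alpha(x)\}.$$
A timer is again a counter, now with at most $k+2$ values. The only new issue is that a play of finite total cost has infinite deadlines.

Call a position *charged* if it is position $0$ or the edge entering it has positive cost. We consider schedules in which timers expire only at charged positions.

**The automaton.** Suppose that $T-1$ is the last charged position. Then every start that is not dead at $T$, and every later start, has deadline $\infty$. The true boundary $v_\lambda(i)=Y_\lambda(i,T)$ therefore takes only two values per layer: $Y_\lambda(\bot,T)$ on dead starts and $Y_\lambda(T-1,T)$ on the others. So $X(0)_{q_0}=f_T(v)$ is a monotone function $g$ of these $2n$ bits, and $g$ can be read from the monitor's table.

The $2n$ bits are the truth values, on the suffix from $T$, of an ordinary weak alternating automaton. It has two copies of each layer, one with $\mathit{ok}=0$ and one with $\mathit{ok}=1$. References to lower layers are replaced by the equations of their $\mathit{ok}=1$ copies. Add an initial state for $g$ and apply (S1).

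Now run a monitor from position $0$. After each charged position, restart the resulting parity automaton with the current $g$ and emit a most significant odd priority. This component accepts exactly when there are finitely many charged positions and $\mathcal B$ accepts.

Let $\mathcal D^+$ be the union of this component with $\mathcal D$. By (S2) it can be given a parity condition within the size bounds of Theorem 4. It accepts exactly when both of the following hold:

- $\mathcal B$ accepts;
- the schedule is finite, or there are finitely many charged positions.

The second condition always holds for the schedule of a valuation. So (5) holds with $\mathcal D^+$ in place of $\mathcal D$, up to the time needed for arithmetic on costs.

**The bound.** In Lemma 11, use $\mathcal D^+$, use the cost schedule on $S$, and allow ticks only at charged positions. Player 0 wins the auxiliary game by ticking as soon as the cost since the previous tick exceeds $\max_x\alpha(x)$.

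Under a positional winning strategy, a tick-free stretch contains at most $N$ charged positions. Otherwise we could repeat a tick-free cycle containing a charged position, and $\mathcal D^+$ would reject. So the cost from $i$ to any $j\le h_x(i)$ is at most $(2N+1)c_{\max}$ for $x\notin S$.

Lemma 11 therefore holds with $(2N+1)c_{\max}$ in place of $2N+1$. The rest of Section 6 applies with $|\mathcal A|c_{\max}$ in place of $|\mathcal A|$. The running time is doubly exponential even when costs are written in binary. This completes the proof of Theorem 1. ∎

### 7.2 Dense time: proof of Theorem 3

Let $\tau_0\le\tau_1\le\cdots$ be the timestamps. Introduce one variable for each constraint "$\le c$" or "$<c$" that the formula needs, and set
$$h_{\le c}(i)=\sup\{j:\tau_j-\tau_i\le c\},\qquad h_{<c}(i)=\sup\{j:\tau_j-\tau_i<c\}.$$
The trivial constraints "$<0$" and "$\ge0$" are removed first. Add a dummy layer with variable "$\le1$". The schedule is then finite exactly when time diverges.

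The timed operators have the following layers.

| Subformula | Equation | Type |
|---|---|---|
| $\psi\,\mathbf U_{\le c}\,\chi$ | $q=\mathit{ok}\wedge(\chi\vee(\psi\wedge q'))$ | $\mu$ |
| $\psi\,\mathbf R_{>c}\,\chi$ | $q=(\mathit{ok}\vee\chi)\wedge(\psi\vee q')$ | $\nu$ |

Both use the variable "$\le c$". The operators $\mathbf U_{<c}$ and $\mathbf R_{\ge c}$ use the same equations with "$<c$". Under the strict-future convention, add to each layer an entry state with equation $p=q'$.

Apply Theorem 4. Implement each timer by a clock tested against its constraint, together with a control bit recording whether it has been started. This is the required deterministic timed automaton.

The *timed synthesis problem* asks who wins the following game. In each round the environment chooses a real delay and the input propositions, and the system then chooses the output propositions. The system wins if time converges or the formula holds.

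To decide it, make the idle priority even, so that time-convergent plays are accepted. Region equivalence [17] is a time-abstract bisimulation that respects the moves of both players. Its quotient is therefore a finite parity game with the same winner.

With $s=2^{O(n^3)}$ clocks and largest constant $c$, there are at most $s!\,2^s(2c+2)^s$ regions. This is doubly exponential in the input length, and there are $2^{O(n)}$ priorities. So (S2) gives a doubly exponential algorithm. Hardness follows from LTL realizability, since the environment can always choose unit delays. ∎

## 8. Limits of determinization

**Proposition 12.**

1. There are Prompt-LTL formulas of size $O(s)$ for which every deterministic automaton at bound $k\ge2^s$ has at least $(k-2^s+1)^{2^s}$ states.
2. There is a fixed PLTL formula with both polarities for which every deterministic automaton at $x=y=k$ has at least $2^{k+1}$ states.

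*Proof.* In each case we give a family of prefixes that are pairwise distinguished by continuations.

(1) Take
$$\mathbf G\Bigl(\neg r\ \vee\ \mathbf F_{\le x}g\ \vee\ \bigvee_{a=1}^s\bigl((p_a\wedge\mathbf F(g\wedge\neg p_a))\vee(\neg p_a\wedge\mathbf F(g\wedge p_a))\bigr)\Bigr).$$
Let $\iota$ be an injection from the subsets of $\{p_1,\dots,p_s\}$ into $[0,k)$. Form the prefix of length $k$ with letter $S\cup\{r\}$ at position $\iota(S)$ for each $S$, and $\emptyset$ elsewhere. Followed by $\emptyset^t(S\cup\{g\})\emptyset^\omega$, it satisfies the formula exactly when $t\le\iota(S)$. So distinct injections are distinguished, and there are at least $(k-2^s+1)^{2^s}$ of them.

(2) Take $\mathbf F(p\wedge\mathbf G_{\le y}\neg g\wedge\mathbf X\mathbf F_{\le x}g)$. For $0\le t\le k$, a prefix in $\{\emptyset,\{p\}\}^{k+1}$ followed by $\emptyset^t\{g\}\emptyset^\omega$ satisfies the formula exactly when $p$ holds at position $t$. ∎

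So unipolarity is necessary in Theorem 2, and the optimal degree in $k$ lies between $2^{\Omega(n)}$ and $2^{O(n^3)}$. We leave its exact order open.

## References

1. R. Alur, K. Etessami, S. La Torre, D. Peled. Parametric temporal logic for "model measuring". *ACM Trans. Comput. Log.* 2(3), 2001.
2. O. Kupferman, N. Piterman, M. Y. Vardi. From liveness to promptness. *Formal Methods Syst. Des.* 34(2), 2009.
3. M. Zimmermann. Optimal bounds in parametric LTL games. GandALF 2011, EPTCS 54, 146–161. arXiv:1106.1237.
4. M. Zimmermann. Optimal bounds in parametric LTL games. *Theor. Comput. Sci.* 493, 30–45, 2013.
5. L. Tentrup, A. Weinert, M. Zimmermann. Approximating optimal bounds in Prompt-LTL realizability in doubly-exponential time. GandALF 2016. arXiv:1511.09450.
6. P. Faymonville, M. Zimmermann. Parametric linear dynamic logic. *Inf. Comput.* 253, 2017. arXiv:1504.03880.
7. M. Zimmermann. Parameterized linear temporal logics meet costs: still not costlier than LTL. *Acta Inf.* 55, 2018. arXiv:1505.06953.
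8. D. Ničković, N. Piterman. From MTL to deterministic timed automata. FORMATS 2010.
9. P. Bulychev, A. David, K. G. Larsen, G. Li. Efficient controller synthesis for a fragment of $\mathrm{MTL}_{0,\infty}$. *Acta Inf.* 51, 2014.
10. T. Brihaye, M. Estiévenart, G. Geeraerts, H.-M. Ho, B. Monmege, N. Sznajder. Real-time synthesis is hard! FORMATS 2016. arXiv:1606.07124.
11. S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *Theor. Comput. Sci.* 32, 1984.
12. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Log. Methods Comput. Sci.* 3(3), 2007.
13. E. Grädel, W. Thomas, T. Wilke (eds.). *Automata, Logics, and Infinite Games.* LNCS 2500, 2002.
14. A. Pnueli, R. Rosner. On the synthesis of a reactive module. POPL 1989. For the lower bound: R. Rosner, *Modular Synthesis of Reactive Systems*, PhD thesis, Weizmann Institute, 1992.
15. S. Lasota, I. Walukiewicz. Alternating timed automata. *ACM Trans. Comput. Log.* 9(2), 2008. Also J. Ouaknine, J. Worrell, On the decidability of metric temporal logic, LICS 2005.
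16. P. Thati, G. Roşu. Monitoring algorithms for metric temporal logic specifications. *Electron. Notes Theor. Comput. Sci.* 113, 2005.
17. R. Alur, D. L. Dill. A theory of timed automata. *Theor. Comput. Sci.* 126, 1994.
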